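# Super Catalan numbers and Sun's cubic series for 1/π

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the three "type VI" series for $1/\pi$ conjectured by Z.-W. Sun in 2011. Their terms involve cubes of generalized central trinomial coefficients. We rewrite the sum of cubes as a double sum of super Catalan numbers. We also obtain infinitely many further series of this type with algebraic parameters.

## 1. Introduction

Let $T_k(b,c)$ be the coefficient of $x^k$ in $(x^2+bx+c)^k$, and put $d=b^2-4c$. Then $T_k(b,c)=d^{k/2}P_k(b/\sqrt d)$, where $P_k$ is the Legendre polynomial. In 2011 Sun [9, 10] conjectured seven types of series for $1/\pi$ involving these numbers. Type VI consists of three identities, for which he offered a prize of 300 US dollars. We prove all three.

**Theorem 1.**
$$\sum_{k\ge0}\frac{66k+17}{(2^{11}3^3)^k}\,T_k(10,11^2)^3=\frac{540\sqrt2}{11\pi},\tag{VI1}$$
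$$\sum_{k\ge0}\frac{126k+31}{(-80)^{3k}}\,T_k(22,21^2)^3=\frac{880\sqrt5}{21\pi},\tag{VI2}$$
$$\sum_{k\ge0}\frac{3990k+1147}{(-288)^{3k}}\,T_k(62,95^2)^3=\frac{432}{95\pi}\bigl(94\sqrt2+195\sqrt{14}\bigr).\tag{VI3}$$

**Previous results.** Types I–V were treated by Chan, Wan and Zudilin [4] and by Wan and Zudilin [12], who factor the relevant generating functions. Zudilin [14] proved most of type VII using a one-parameter specialization. In 2020 Sun [11] reported that all three series of type VI remained open.

Van Hoeij, van Straten and Zudilin [6] observed that the factorization method does not seem to extend to $\sum P_k(x)^3z^k$. They expressed this function as a Hadamard product [6, Theorem 5], but did not evaluate Sun's series. I know of no earlier proof of any of (VI1)–(VI3).

**Method.** The super Catalan numbers are
$$S(i,j)=\frac{\binom{2i}{i}\binom{2j}{j}}{\binom{i+j}{i}}=4^{i+j}\frac{(\frac12)_i(\frac12)_j}{(i+j)!}.$$
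Liu [7] proved Sun's supercongruences for sums of products of two Motzkin or central trinomial numbers. His key idea is to convert the sum into a double sum of the $S(i,j)$, and then to use both a recurrence for $S(i,j)$ and von Szily's identity
$$S(i,j)=\sum_k(-1)^k\binom{2i}{i+k}\binom{2j}{j+k}.\tag{1}$$
A similar double sum arises here for three factors, with an exact identity in place of a congruence. Define
$$\Psi(u,v)=\sum_{i,j\ge0}a_{i,j}u^iv^j,\qquad a_{i,j}=\frac1{16^{n}}\binom{2n}{n}\binom ni S(i+j,j)^2,\quad n=i+2j.$$
We will see that $\Psi$ continues analytically to a neighbourhood of
$$\Omega=\{(u,v)\in\mathbb R^2: u<\tfrac14,\ v\le0\}.$$

**Theorem 2.** *Put $R=1-2bdz+d^3z^2$ and $\tau=8cz/R$. As power series in $z$,*
$$\sum_{k\ge0}T_k(b,c)^3z^k=R^{-1/2}\,\Psi(b\tau,d\tau^2).\tag{2}$$
*If $b,c>0$, $d<0$, and $z$ is real with $|z|<(b+2\sqrt c)^{-3}$, then $R>0$, $(b\tau,d\tau^2)\in\Omega$, and (2) holds numerically.*

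Recurrences for the $a_{i,j}$ give two differential equations for $\Psi$. Along three special curves these integrate to linear relations among $\Psi,\Psi_u,\Psi_v$ and $1/\pi$. The series (VI1) and (VI2) correspond to points where two of the curves meet. For (VI3) we evaluate $\Psi$ along one of the curves. Restricting to a special curve is in the spirit of [14]. The same evaluation gives an infinite family of new series (Theorem 7).

## 2. Quoted results

Write
$$\Theta(\zeta)={}_3F_2\bigl(\tfrac14,\tfrac12,\tfrac34;1,1;\zeta\bigr)=\sum_{k\ge0}\frac{(4k)!}{k!^4}\Bigl(\frac{\zeta}{256}\Bigr)^k.$$

**(Q1) Legendre's product formula.** Let $\mathbf e,\mathbf q\in\mathbb R^3$ be unit vectors and let $-1<x<1$. The mean of $P_k(\mathbf p\cdot\mathbf q)$ over the circle $\{|\mathbf p|=1,\ \mathbf p\cdot\mathbf e=x\}$ is $P_k(x)P_k(\mathbf e\cdot\mathbf q)$.

**(Q2) Three known series** ([1], [8] and [2]; see also [5, Chapter 14]).
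$$\sum_{k\ge0}(-1)^k(4k+1)\frac{(\frac12)_k^3}{k!^3}=\frac2\pi,\tag{3}$$
$$3\Theta(-\tfrac14)-5\Theta'(-\tfrac14)=\sum_{k\ge0}\frac{20k+3}{(-1024)^k}\frac{(4k)!}{k!^4}=\frac8\pi,\tag{4}$$
$$\bigl(65\zeta\Theta'+8\Theta\bigr)\big|_{\zeta=-256/63^2}=\sum_{k\ge0}\frac{65k+8}{(-63^2)^k}\frac{(4k)!}{k!^4}=\frac{9\sqrt7}\pi.\tag{5}$$

**(Q3) The level 2 modular parametrization of $\Theta$** ([3, Chapters 4–5], [5], [13, §5.4]). For $y\ge\sqrt5$ put
$$G(y)=2^{-1/4}e^{\pi y/24}\prod_{m\ge1}\bigl(1+e^{-(2m-1)\pi y}\bigr),\qquad \zeta=\frac{-4}{(G^{12}-G^{-12})^2}.$$
Thus $G(\sqrt n)$ is Ramanujan's class invariant $G_n$. One has $G(\sqrt5)^{12}=2+\sqrt5$ and $G(\sqrt7)^{12}=8$. The function $\zeta(y)$ increases from $-\frac14$ to $0$, with
$$\frac{d\zeta}{dy}=-\pi\zeta\sqrt{1-\zeta}\;\Theta(\zeta).\tag{6}$$
As functions of $\zeta$, all three of $\Theta,\ y\Theta,\ y^2\Theta$ are annihilated by
$$\vartheta^3-\zeta(\vartheta+\tfrac14)(\vartheta+\tfrac12)(\vartheta+\tfrac34),\qquad\vartheta=\zeta\,d/d\zeta.\tag{7}$$

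**(Q4) Ramanujan-type series** ([3, §5.5], [5, Chapter 14]). If $y^2\ge5$ is rational, then $G(y)$ is algebraic, and there is an algebraic $\lambda_y$ with
$$\zeta\Theta'(\zeta)+\lambda_y\Theta(\zeta)=\frac1{\pi y\sqrt{1-\zeta}}.$$
This is used only for Theorem 7.

## 3. Proof of Theorem 2

By Parseval's formula, von Szily's identity (1) says that
$$S(i,j)=\frac1{2\pi}\int_{-\pi}^{\pi}(2+2\cos\alpha)^i(2-2\cos\alpha)^j\,d\alpha.$$
Let $\langle\cdot\rangle$ denote the mean over $(\alpha,\beta)\in[-\pi,\pi]^2$, and put
$$U=(1+\cos\alpha)(1+\cos\beta),\qquad V=\sin\alpha\sin\beta.$$
Then $\langle U^iV^{2j}\rangle=4^{-i-2j}S(i+j,j)^2$ and $\langle U^iV^{2j+1}\rangle=0$. For small $u,v$, the binomial series therefore gives
$$\Psi(u,v)=\bigl\langle(1-uU-\sqrt v\,V)^{-1/2}\bigr\rangle.\tag{8}$$
On $\Omega$, the real part of $1-uU-\sqrt v\,V$ is at least $\min(1,1-4u)>0$. The mean in (8) is even in $\sqrt v$. Hence (8) continues $\Psi$ holomorphically to a complex neighbourhood of $\Omega$.

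Now let $-1<x<1$ and $s=\sqrt{1-x^2}$. Take $\mathbf e_1=(1,0,0)$, $\mathbf e_2=(x,s,0)$ and
$$\mathbf p=(x,-s\cos\alpha,-s\sin\alpha),\qquad \mathbf q=x\mathbf e_2+s(-s\cos\beta,\ x\cos\beta,\ \sin\beta).$$
These unit vectors run uniformly over the circles $\mathbf p\cdot\mathbf e_1=x$ and $\mathbf q\cdot\mathbf e_2=x$. Moreover $\mathbf e_1\cdot\mathbf e_2=x$ and $\mathbf p\cdot\mathbf q=x-s^2(xU+V)$. Applying (Q1) twice gives
$$P_k(x)^3=\bigl\langle P_k\bigl(x+(x^2-1)(xU+V)\bigr)\bigr\rangle.$$
Since $\sum_k P_k(w)z^k=(1-2wz+z^2)^{-1/2}$, for small $z$ we get
$$\sum_kP_k(x)^3z^k=\Bigl\langle\bigl(1-2xz+z^2-2(x^2-1)z\,(xU+V)\bigr)^{-1/2}\Bigr\rangle.$$
By (8), this is (2) for $b=x$ and $d=1$.

Give $b$ weight 1 and $d$ weight 2. On each side of (2), the coefficient of $z^k$ is a polynomial in $b,d$ that is homogeneous of weight $3k$. So (2) holds for all $b,c$.

For the last assertion put $\ell_\pm=b\pm2\sqrt c$, so that $|\ell_-|<\ell_+$ and $0\le T_k(b,c)\le\ell_+^k$. We have
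$$R=(1-\ell_+^2\ell_-z)(1-\ell_+\ell_-^2z),\qquad R\,(1-4b\tau)=(1-\ell_+^3z)(1-\ell_-^3z).$$
Both are positive for $|z|<\ell_+^{-3}$, so $(b\tau,d\tau^2)\in\Omega$. Both sides of (2) are analytic on this interval and agree near $0$, so they agree throughout. ∎

**Reduction of Theorem 1.** Let $N=u\partial_u+2v\partial_v$ and $\kappa=(1-d^3z^2)/R$. Then $z\tau'/\tau=\kappa$ and $zR'/R=1-\kappa$. Differentiating (2) gives
$$\sum_{k\ge0}k\,T_k(b,c)^3z^k=R^{-1/2}\Bigl(\kappa N\Psi+\frac{\kappa-1}2\Psi\Bigr)(b\tau,d\tau^2).\tag{9}$$
Sun's three series satisfy the hypotheses of Theorem 2, with the following data.

| | $d$ | $\ell_+$ | $R$ | $\tau$ | $\kappa$ | $(u,v)=(b\tau,d\tau^2)$ |
|---|---|---|---|---|---|---|
| VI1 | $-384$ | $32$ | $121/108$ | $1/64$ | $10/11$ | $(5/32,\,-3/32)$ |
| VI2 | $-1280$ | $64$ | $441/500$ | $-1/128$ | $8/7$ | $(-11/64,\,-5/64)$ |
| VI3 | $-32256$ | $252$ | $(95/108)^2$ | $-1/256$ | $26/19$ | $(-31/128,\,-63/128)$ |

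By (2) and (9), the three sums equal
$$\tfrac{12\sqrt3}{11}(30N+7)\Psi,\qquad \tfrac{80\sqrt5}{21}(18N+5)\Psi,\qquad \tfrac{216}{95}(2730N+941)\Psi,$$
evaluated at the respective points. So Theorem 1 is equivalent to
$$(30N+7)\Psi=\frac{15\sqrt6}\pi\quad\text{at }\bigl(\tfrac5{32},-\tfrac3{32}\bigr),\tag{10}$$
$$(18N+5)\Psi=\frac{11}\pi\quad\text{at }\bigl(-\tfrac{11}{64},-\tfrac5{64}\bigr),\tag{11}$$
$$(2730N+941)\Psi=\frac{188\sqrt2+390\sqrt{14}}\pi\quad\text{at }\bigl(-\tfrac{31}{128},-\tfrac{63}{128}\bigr).\tag{12}$$

## 4. Two differential equations

**Lemma 3.** *On $\Omega$ we have $\mathcal A\Psi=\mathcal B\Psi=0$, where*
$$\mathcal A=(1-4u)\partial_u^2+8(u-v)\partial_u\partial_v+12v\,\partial_v^2-6\partial_u+14\partial_v,$$
$$\mathcal B=2(v-3u^2-uv)\partial_u\partial_v-4v(2u+v)\partial_v^2+(1-u)\partial_u-(10u+7v)\partial_v-\tfrac12.$$

*Proof.* The product formula for $S(i,j)$ gives
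$$a_{i,j}=4^{i+j}\,\frac{(\frac12)_n(\frac12)_{i+j}^2(\frac12)_j}{i!\,j!\,n!^2}.\tag{13}$$
Put $J=2j+1$, so that $n+1=i+J$, and set $a_{-1,j}=0$. Then
$$(i+1)a_{i+1,j}=\frac{(n+\frac12)(2i+J)^2}{(n+1)^2}a_{i,j},\qquad 2(j+1)a_{i-1,j+1}=\frac{(n+\frac12)\,iJ}{(n+1)^2}a_{i,j}.\tag{14}$$
The left sides are the coefficients of $u^iv^j$ in $\Psi_u$ and $2u\Psi_v$. Write $I=u\partial_u$ and $K=v\partial_v$. The identities
$$(2i+J)^2+iJ=(i+J)(4i+J),\qquad (2i+J)^2+J(4i+3J)=4(i+J)^2$$
now give, respectively,
$$(N+1)(\Psi_u+2u\Psi_v)-(N+\tfrac12)(4I+2K+1)\Psi=0,$$
$$I\Psi_u+(4I+6K+3)(2u\Psi_v)-4I(N+\tfrac12)\Psi=0.$$
On expansion, the first left side is $(\mathcal B+u\mathcal A)\Psi$ and the second is $u\mathcal A\Psi$. This proves the lemma near the origin, and hence on $\Omega$ by analytic continuation. ∎

From (13) and (14) we also read off, for $|u|<\frac14$ and $-1<v\le0$,
$$\Psi(u,0)=\sum_i\frac{(\frac12)_i^3}{i!^3}(4u)^i,\qquad\Psi(0,v)=\Theta(v),\qquad\Psi_u(0,v)=2v\Theta'(v)+\tfrac12\Theta(v).\tag{15}$$

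## 5. Three curves, and the proofs of (VI1) and (VI2)

**Proposition 4.**

(a) *On the line $u=-v-\frac14$, for $-\frac12<v\le0$,*
$$\Psi-(1+2v)\Psi_u+6v\Psi_v=\frac2\pi.$$

(b) *On the line $u=v+\frac14$, for $v<0$,*
$$4\Psi+(8v+3)\Psi_u+(24v-1)\Psi_v=\frac6{\pi\sqrt{-v}}.$$

(c) *On the curve $u=\dfrac{t(4-3t)}{4(3-2t)}$, $v=\dfrac{t^2(t-2)}{2(3-2t)}$, for $t<1$,*
$$2(3-2t)\Psi+3(t-1)(4-3t)\Psi_u+2t(t^2-4)\Psi_v=0.$$

*Proof.* In each part, $W$ denotes the left side as a function of the parameter of the curve.

(a) By the chain rule,
$$W'=(1+2v)\Psi_{uu}-(1+8v)\Psi_{uv}+6v\Psi_{vv}-3\Psi_u+7\Psi_v=\tfrac12\mathcal A\Psi=0.$$
At $v=0$ we have $W=(\Psi+4u\Psi_u)(-\frac14,0)$. This equals $2/\pi$ by (15), (3) and Abel's theorem.

(b) By the chain rule,
$$\begin{aligned}4vW'+2W={}&4v(8v+3)\Psi_{uu}+8v(16v+1)\Psi_{uv}+4v(24v-1)\Psi_{vv}\\&+(64v+6)\Psi_u+(160v-2)\Psi_v+8\Psi.\end{aligned}$$
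On the line, this equals $-(8v+3)\mathcal A\Psi-16\mathcal B\Psi=0$. So $\sqrt{-v}\,W$ is constant. At $v=-\frac14$ we have $u=0$, and (15) and (4) give
$$W=\tfrac32\bigl(3\Theta(-\tfrac14)-5\Theta'(-\tfrac14)\bigr)=\frac{12}\pi.$$
The constant is therefore $6/\pi$.

(c) Put $r=3-2t$. Along the curve,
$$\frac{du}{dt}=\frac{3(t-1)(t-2)}{2r^2},\qquad \frac{dv}{dt}=-\frac{t(4t^2-13t+12)}{2r^2},\qquad1-4u=\frac{3(t-1)^2}r,$$
$$u-v=\frac{t(4+t-2t^2)}{4r},\qquad 2u+v=\frac{t(t-1)(t-4)}{2r},$$
$$v-3u^2-uv=\frac{3t^2(2t^3-21t^2+48t-32)}{16r^2}.$$
In particular the curve lies in $\Omega$. We claim that
$$trW'+(t+3)W=\tfrac32t(t-2)(4-3t)\,\mathcal A\Psi+4r(t-3)\,\mathcal B\Psi.$$
Indeed, on both sides the coefficients are as follows.

| Term | Coefficient |
|---|---|
| $\Psi_{uu}$ | $9t(t-1)^2(t-2)(4-3t)/(2r)$ |
| $\Psi_{uv}$ | $3t^2(t-1)(14t^3-59t^2+80t-32)/(2r)$ |
| $\Psi_{vv}$ | $-t^3(t^2-4)(4t^2-13t+12)/r$ |
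| $\Psi_u$ | $3(t-2)(2t-1)(5t-6)$ |
| $\Psi_v$ | $-t(14t^3-37t^2+4t+48)$ |
| $\Psi$ | $2r(3-t)$ |

Thus $t(3-2t)W'+(t+3)W=0$, and $W$ is analytic for $t<1$. If $w\,t^m$ were the lowest nonzero term of its Taylor series at $0$, we would get $(3m+3)w=0$. Hence $W=0$. ∎

**Proof of (VI1).** The point $(\frac5{32},-\frac3{32})$ lies on the curve (c), with $t=\frac12$, and on the line (b). At this point
$$X:=16\Psi-15\Psi_u-15\Psi_v=0,\qquad Y:=16\Psi+9\Psi_u-13\Psi_v=\frac{32\sqrt6}\pi.$$
Therefore
$$(30N+7)\Psi=7\Psi+\tfrac{75}{16}\Psi_u-\tfrac{45}8\Psi_v=\frac{15Y-X}{32}=\frac{15\sqrt6}\pi,$$
which is (10). ∎

**Proof of (VI2).** The point $(-\frac{11}{64},-\frac5{64})$ lies on the curve (c), with $t=-\frac12$, and on the line (a). At this point
$$X:=32\Psi-99\Psi_u+15\Psi_v=0,\qquad Y:=32\Psi-27\Psi_u-15\Psi_v=\frac{64}\pi.$$
Therefore
$$(18N+5)\Psi=5\Psi-\tfrac{99}{32}\Psi_u-\tfrac{45}{16}\Psi_v=\frac{11Y-X}{64}=\frac{11}\pi,$$
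which is (11). ∎

## 6. The line $u=v+\frac14$, and the proof of (VI3)

For $v<0$ put $\phi(v)=\Psi(v+\frac14,v)$.

**Lemma 5.** *We have $\mathcal M\phi=0$, where*
$$\mathcal M\phi=v(1+64v^2)\phi'''+(\tfrac32+288v^2)\phi''+208v\phi'+8\phi.$$

*Proof.* Write $\partial=\partial_u$, $D=\partial_u+\partial_v$ and $\varepsilon=u-v-\frac14$. The line is $\varepsilon=0$, and $D$ is differentiation along it. Put $\mathcal C=(8v+3)\mathcal A+16\mathcal B$. Substituting $\partial_v=D-\partial$ gives
$$\mathcal A=(8v-2-12\varepsilon)\partial^2+(2-24v+8\varepsilon)\partial D+12vD^2-20\partial+14D,$$
$$\begin{aligned}\mathcal C={}&16v(4v-1)\partial D+4v(1-24v)D^2+(96v-8)\partial+(2-160v)D-8\\&+\varepsilon\bigl[12\partial^2+24(4v-1)\partial D-128vD^2+144\partial-160D\bigr]+96\varepsilon^2(\partial^2-\partial D).\end{aligned}$$
Let $\chi$ and $\psi$ be the restrictions of $\Psi_u$ and $\Psi_{uu}$ to the line. The restrictions of $\mathcal A\Psi$, $\mathcal C\Psi$ and $\partial(\mathcal C\Psi)$ all vanish. They are
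$$\rho_1=2(4v-1)\psi+(2-24v)\chi'-20\chi+12v\phi''+14\phi',$$
$$\rho_2=16v(4v-1)\chi'+(96v-8)\chi+4v(1-24v)\phi''+(2-160v)\phi'-8\phi,$$
$$\begin{aligned}\rho_3={}&16v(4v-1)\psi'+(96v+4)\psi+4v(1-24v)\chi''\\&-(64v+22)\chi'+136\chi-128v\phi''-160\phi'.\end{aligned}$$
To eliminate $\psi'$, put $\rho_4=\frac1{12}(8v\rho_1'+4\rho_1-\rho_3)$. Then
$$\rho_4=-\psi+v(1-8v)\chi''+(\tfrac52-32v)\chi'-18\chi+8v^2\phi'''+32v\phi''+18\phi'.$$
In the combination
$$4(1-4v)\rho_4-2\rho_1+\tfrac14(1-8v)\rho_2'-\rho_2,$$
the terms in $\psi,\chi'',\chi',\chi$ cancel, and what remains is $\mathcal M\phi$. ∎

Using (Q3), parametrize the half-line $v\le-\frac14$ by $y\ge\sqrt5$:
$$v=-\frac{G(y)^{12}-G(y)^{-12}}{16},\qquad\text{so that}\quad\zeta=-\frac1{64v^2}.$$
The values $y=\sqrt5$ and $y=\sqrt7$ give $v=-\frac14$ and $v=-\frac{63}{128}$. Put $f(v)=\Theta(\zeta)/\sqrt{-v}$. Since $d\zeta/\zeta=-2\,dv/v$, equation (6) gives
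$$\omega(v):=f\,\frac{dy}{dv}=\frac{2}{\pi v\sqrt{-v}\sqrt{1-\zeta}}=-\frac{16}{\pi\sqrt{-v(1+64v^2)}}.\tag{16}$$

**Proposition 6.** *For $v\le-\frac14$,*
$$\phi=\frac{y^2+3}{16}\,f,\qquad\phi'=\frac{y^2+3}{16}\,f'+\frac{y\,\omega}8.\tag{17}$$

*Proof.* Let $h=(y^2+3)f/16$ and $\theta=v\,d/dv$. Multiplying a function of $\zeta$ by $(-v)^{-1/2}$ turns $\vartheta$ into $-\frac12(\theta+\frac12)$. So it turns the operator (7), up to a nonzero factor, into
$$\theta(\theta-\tfrac12)(\theta-1)+64v^2(\theta+\tfrac12)^3=v^2\mathcal M.$$
By (Q3), $\mathcal Mh=0$. The operator $\mathcal M$ has no singular point with $v<0$. By Lemma 5, it therefore suffices to show that $\phi$ and $h$ agree to second order at $v=-\frac14$.

In the rest of this proof, $\Theta,\Theta',\Theta''$ denote values at $-\frac14$. At $(u,v)=(0,-\frac14)$, equation (15) gives $\Psi_u=\frac12(\Theta-\Theta')$, and $\mathcal A\Psi=0$ reads
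$$\Psi_{uu}+2\Psi_{uv}=3\Psi_{vv}+6\Psi_u-14\Psi_v.$$
Hence, at $v=-\frac14$,
$$\phi=\Theta,\qquad\phi'=\tfrac12(\Theta+\Theta'),\qquad\phi''=4\Theta''-17\Theta'+3\Theta.\tag{18}$$

On the other hand, (16) gives
$$h'=\frac{y^2+3}{16}f'+\frac{y\omega}8,\qquad h''=\frac{y^2+3}{16}f''+\frac{y\omega}8\Bigl(\frac{f'}f+\frac{\omega'}\omega+\frac{\omega}{yf}\Bigr).$$
At $v=-\frac14$ we have $y=\sqrt5$, $\zeta=-\frac14$, $\zeta'=-2$ and $\zeta''=-24$. Thus
$$f=2\Theta,\qquad f'=4\Theta-4\Theta',\qquad f''=8\Theta''-64\Theta'+24\Theta,$$
$$\omega=-\frac{32}{\sqrt5\,\pi},\qquad\frac{\omega'}\omega=\frac{26}5.$$
By (4), the bracket in $h''$ equals
$$\frac{36}5-\frac2{5\Theta}\Bigl(5\Theta'+\frac8\pi\Bigr)=6.$$
Therefore
$$h=\Theta,\qquad h'=2\Theta-2\Theta'-\frac4\pi,\qquad h''=4\Theta''-32\Theta'+12\Theta-\frac{24}\pi.$$
Substituting $8/\pi=3\Theta-5\Theta'$ turns these into the values (18). ∎

**Proof of (VI3).** Take $y=\sqrt7$. Then $v=-\frac{63}{128}$, $u=-\frac{31}{128}$ and $\zeta=-\frac{256}{63^2}$. By (5) and (16),
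$$130vf'+33f=-\frac{4\bigl(65\zeta\Theta'(\zeta)+8\Theta(\zeta)\bigr)}{\sqrt{-v}}=-\frac{96\sqrt2}\pi,\qquad v\omega=\frac{48\sqrt{14}}{65\pi}.$$
So (17) gives
$$130v\phi'+33\phi=\frac58\Bigl(-\frac{96\sqrt2}\pi\Bigr)+\frac{130\sqrt7}8\cdot\frac{48\sqrt{14}}{65\pi}=\frac{24\sqrt2}\pi.$$
This identity and Proposition 4(b) say that, at $(-\frac{31}{128},-\frac{63}{128})$,
$$X:=33\Psi-\tfrac{4095}{64}(\Psi_u+\Psi_v)=\frac{24\sqrt2}\pi,\qquad Y:=64\Psi-15\Psi_u-205\Psi_v=\frac{256\sqrt{14}}{7\pi}.$$
Therefore
$$\begin{aligned}(2730N+941)\Psi&=941\Psi-\tfrac{1365}{128}(62\Psi_u+252\Psi_v)\\&=\tfrac{47}6X+\tfrac{1365}{128}Y=\frac{188\sqrt2+390\sqrt{14}}\pi.\end{aligned}$$
This is (12), and the proof of Theorem 1 is complete. ∎

## 7. An infinite family

**Theorem 7.** *Let $\sqrt5<y\le\sqrt7$ with $y^2$ rational. Put $g=\frac14\bigl(G(y)^{12}-G(y)^{-12}\bigr)$, and let $z$ be the negative root of*
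$$1+(2g^2+g+1)z-g^3z^2=0.$$
*Then $g$ and $z$ are algebraic, and there are algebraic numbers $\lambda$ and $\mu>0$ with*
$$\sum_{k\ge0}(k+\lambda)\,T_k\Bigl(\frac{g-1}2,\frac{(g+1)^2}{16}\Bigr)^3z^k=\frac\mu\pi.$$

*Proof.* The numbers $g$ and $z$ are algebraic by (Q4). Here $1<g\le\frac{63}{32}$, $d=-g$ and $\ell_+=g$. The quadratic is positive at $0$ and negative at $-g^{-3}$, so $-g^{-3}<z<0$ and Theorem 2 applies.

The equation for $z$ says that $R=-(g+1)^2z$, that is, $\tau=-\frac12$. Hence $v=-g/4$ and $u=v+\frac14$. By Proposition 4(b),
$$16N\Psi=\frac6{\pi\sqrt{-v}}-4\phi+(8v+1)\phi'.$$
By (Q4) and (16), $f'=(2\lambda_y-\frac12)f/v-\omega/y$. So (17) gives
$$\phi'=\frac{2\lambda_y-\frac12}v\,\phi+\frac{y^2-3}{16y}\,\omega.$$
Thus $16N\Psi$ is an algebraic multiple of $\Psi$ plus
$$\frac6{\pi\sqrt{-v}}+\frac{y^2-3}{16y}(8v+1)\,\omega.$$
This is a positive algebraic multiple of $1/\pi$, because $8v+1<0$ and $\omega<0$. Since $R$ and $\kappa$ are positive and algebraic, (2) and (9) finish the proof. ∎

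The case $y^2=7$ is (VI3) after rescaling. Sun also conjectured analogues of the type VI series modulo $p^2$ (see [11]). These are not addressed here.
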